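\documentclass[leqno,12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\conv}{conv}

\title{The whole lattice can be perturbed\\ without creating large holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Valtr \cite{V1} proved that the $n\times n$ grid has arbitrarily small
perturbations in general position with no empty convex heptagon, and
Conlon and Lim \cite{CL} proved an analogue in every dimension. These
perturbations depend on $n$, and say nothing about the infinite
lattice. We prove that all of $\Z^d$ can be moved into general
position, each point by less than any prescribed distance, so that the
number of vertices of an empty convex polytope is bounded in terms of
$d$ alone. In the plane the bound is $98$. We also prove that this is
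impossible if the displacements tend to zero at infinity.
\end{abstract}

\section{Introduction}

A {\em hole} of a set $P\subset\R^d$ is a finite subset of $P$ in
convex position whose convex hull contains no other point of $P$.
Erd\H os \cite{E} asked whether large planar sets in general position
have large holes. They have holes with five points \cite{Ha} and with
six points \cite{Ge,N}, but Horton \cite{Ho} found arbitrarily large
sets with no hole of seven points. Sets with bounded holes exist in
all dimensions, see Valtr \cite{V2} and Bukh, Chao and Holzman
\cite{BCH}.

\medskip

Horton's sets are very unevenly distributed. The lattice $\Z^d$ is
evenly distributed, and by a parity argument its holes have at most
$2^d$ points \cite{D}, but it is far from general position. Valtr
\cite{V1} in the plane, and Conlon and Lim \cite{CL} in every
dimension, showed that a finite box of the lattice can be perturbed
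into general position with the holes remaining bounded. The larger the
box, the smaller their displacements are, so a limit of these sets is
just the lattice again. This leaves the following question, which we
attribute from memory to \cite{CL}. Does the whole of $\Z^2$ have a
small perturbation in general position whose holes have bounded size?
We do not know of an earlier example even with displacements that are
merely bounded.

\medskip

We answer the question positively, in every dimension. A set in $\R^d$
is in {\em general position} if any $d+1$ or fewer of its points are
affinely independent. We write $\|\cdot\|$ for the maximum norm and
$|\cdot|$ for the Euclidean norm. An {\em $\varepsilon$-perturbation}
of $X\subset\Z^d$ is a set of distinct points $\{P_x:x\in X\}$ with
$\|P_x-x\|<\varepsilon$ for all $x\in X$.

\begin{theorem}\label{main}
For every $d\geq2$ there is a number $\ell(d)$ such that, for every
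$\varepsilon>0$, the lattice $\Z^d$ has an $\varepsilon$-perturbation
in general position in which every hole has at most $\ell(d)$ points.
One can take $\ell(2)=98$.
\end{theorem}

We have not optimized the constant, and we do not know whether $98$
can be lowered to $6$, the value for finite grids.

It is tempting to perturb larger and larger shells of the lattice by
smaller and smaller amounts. This cannot succeed.

\begin{theorem}\label{decay}
Let $d\geq2$ and let $P$ be a $\frac12$-perturbation of $\Z^d$ in
general position. If $P_x-x$ converges as $x$ tends to infinity along
the positive first coordinate axis, then $P$ has holes of every size.
\end{theorem}

So the displacements have to keep oscillating. We do work shell by
shell, but each shell is first deformed by an amount comparable to
$\varepsilon$, in such a way that it blocks every long convex polytope
coming out of the earlier shells.

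\section{Proof of Theorem \ref{main}}

Note that a finite set $H\subset P$ is a hole of $P$ if and only if
\begin{equation}\label{hole}
p\notin\conv(H\setminus\{p\})\quad\mbox{for every }p\in P.
\end{equation}
Two facts follow at once. If $H$ is a hole of $P$ and $Q\subset P$,
then $H\cap Q$ is a hole of $Q$. If an affine map $G$ is injective on
$P$, $H\subset P$, and $G(H)$ is a hole of $G(P)$, then $H$ is a hole
of $P$. We refer to the second fact as {\em lifting}.

The only result on holes that we quote is the finite version of
Theorem~\ref{main}.

\begin{theorem}[Valtr \cite{V1} for $D=2$, Conlon and Lim \cite{CL}]
\label{finite}
For every $D\geq2$ there is a number $h_D$ such that, for every $n$
and every $\eta>0$, the box $\{1,\ldots,n\}^D$ has an
$\eta$-perturbation in general position in which every hole has at
most $h_D$ points. One can take $h_2=6$.
\end{theorem}

We need it for affine images of convex pieces of a lattice, possibly
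of higher dimension. Lifting to a higher-dimensional lattice was used
by Garber \cite{Ga} to bound the holes of cut-and-project sets.

\begin{lemma}\label{patch}
Let $D\geq d$, let $K\subset\R^D$ be bounded and convex, and put
$Y=K\cap\Z^D$. Let $F:\R^D\to\R^d$ be affine, let $E\subset\R^d$ be a
finite set in general position, and let $\eta>0$. Then there is an
injection $g:Y\to\R^d\setminus E$ with $|g(y)-F(y)|<\eta$ for all
$y\in Y$, such that $E\cup g(Y)$ is in general position and every hole
of $g(Y)$ has at most $h_D$ points.
\end{lemma}

\begin{proof}
Take a lattice cube $B\supset Y$ and a perturbation $y\mapsto y'$ of
$B$ given by Theorem~\ref{finite}. The polytope $\conv Y$ contains no
point of $B\setminus Y$. So, if the perturbation is small enough,
$\conv Y'$ contains no point of $B'\setminus Y'$. Then every hole of
$Y'$ is a hole of $B'$ and has at most $h_D$ points. We may also
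assume that $|F(y')-F(y)|<\eta/2$ for all $y\in Y$.

Any $d+1$ or fewer points of $Y'$ are affinely independent, so an
affine map $G:\R^D\to\R^d$ can send them anywhere. Consequently the
maps $G$ for which the points of $E$ and the points $G(y')$, $y\in Y$,
fail to be distinct and in general position lie in finitely many
proper algebraic subsets of the space of affine maps. Choose $G$
outside these subsets and within $\eta/2$ of $F$ on $Y'$, and put
$g(y)=G(y')$. The holes of $g(Y)$ lift to holes of $Y'$.
\end{proof}

From now on $0<\varepsilon\leq1/2$, and $V$ is an open neighbourhood
of the origin contained in $(-\varepsilon,\varepsilon)^d$. All
displacements will lie in $V$.

A {\em $D$-patch} is a finite set $X\subset\Z^d$ together with a map
$f:X\to\R^d$ that satisfies $f(x)\in x+V$ and has the form
$f(x)=F(\hat x)$. Here $F:\R^D\to\R^d$ is affine, and
$x\mapsto\hat x$ is a bijection from $X$ to $K\cap\Z^D$ for some
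bounded convex $K\subset\R^D$.

For integers $0\leq N<N'$ define the {\em shell}
\[
S(N,N')=\{x\in\Z^d:N<\|x\|\leq N'\}.
\]
It is a disjoint union of $2d$ boxes, according to the first
coordinate whose absolute value exceeds $N$ and the sign of that
coordinate.

We say that $V$ {\em admits $(m,D)$-screens} if the following holds.
Let $N\geq0$ be an integer, let $0<\delta\leq1/2$, and let $O$ be a
finite subset of $\{x\in\Z^d:\|x\|\leq N\}+V$. Then there are an
integer $N'>N$ and a map $f:S(N,N')\to\R^d$ such that
\begin{itemize}
\item[(a)] the shell, with the map $f$, can be partitioned into at
most $m$ $D$-patches;
\item[(b)] for every $o\in O$ and every $z\in\R^d$ with
$\|z\|\geq N'$, some point $f(y)$ is at distance less than $\delta$
from the segment joining $o$ to $(o+z)/2$.
\end{itemize}
What matters is that $m$ and $D$ do not depend on $N$, $\delta$ or
$O$. We begin with the plane, where screens can be made by hand.

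\begin{lemma}\label{plane}
For $d=2$, the set $V=\{w:|w_1|+|w_2|<\varepsilon\}$ admits
$(8,2)$-screens.
\end{lemma}

\begin{proof}
Write the points of $O$ as $o=x+w$ with $x\in\Z^2$, $\|x\|\leq N$ and
$w\in V$. Choose $0<\rho<\varepsilon$ larger than all the numbers
$|w_1|+|w_2|$ that occur. Let $n(y)=(0,1)$ if $|y_1|\geq|y_2|$, and
$n(y)=(1,0)$ otherwise. For a large integer $r>N$ put
\[
f(y)=\begin{cases}
y+\rho\,\bigl(2\|y\|/r-1\bigr)\,n(y)&\mbox{if }N<\|y\|\leq r,\\
y&\mbox{if }\|y\|>r.
\end{cases}
\]
The map $f$ is affine on the lattice points of each of the trapezoids
\[
\{N<\pm y_1\leq r,\ |y_2|\leq\pm y_1\},\qquad
\{N<\pm y_2\leq r,\ |y_1|<\pm y_2\},
\]
and on each of the four boxes of $S(r,N')$. So (a) holds for any
$N'>r$.

We claim that if $r$ is large, then for every $o=x+w\in O$ and every
unit vector $v$ there are $t>0$ and $y\in\Z^2$ with $\|y\|>N$ such
that
\begin{equation}\label{near}
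|f(y)-(o+tv)|<\delta.
\end{equation}
If $v$ has irrational slope, the ray $o+tv$ passes within $\delta$ of
lattice points arbitrarily far away, by Kronecker's theorem. The same
is true if $v=q/|q|$ for a primitive integer vector $q$ with
$|q|>1/\delta$, because the lattice lines parallel to $q$ are $1/|q|$
apart. In both cases (\ref{near}) holds with some $\|y\|>r$.

Finitely many directions $v=q/|q|$ remain. Fix one, and consider the
points $y=x+kq$ with integers $k>2N$. They satisfy $\|y\|>N$ and
\[
|y_1|-|y_2|=k(|q_1|-|q_2|)+c,
\]
where $c$ does not depend on $k$ and $|c|\leq2N$. Hence either
$n(y)=(0,1)$ for all these points and $|q_1|\geq|q_2|$, or
$n(y)=(1,0)$ for all of them and $|q_2|\geq|q_1|$. The two cases are
handled alike, so assume the first. Put $b=w_2-w_1q_2/q_1$. Then
$|b|<\rho$ and
\[
o+(k-w_1/q_1)\,q=x+kq+(0,b).
\]
As long as $\|x+kq\|\leq r$, we have $f(x+kq)=x+kq+(0,b_k)$, where
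the numbers $b_k$ form an arithmetic progression with difference
$2\rho|q_1|/r$. It runs from $-\rho+O(1/r)$ to $\rho-O(1/r)$. For
large $r$ some term is within $\delta$ of $b$, and (\ref{near}) holds
with $t=(k-w_1/q_1)|q|>0$. There are finitely many pairs $(o,q)$, so
one value of $r$ works for all of them. This proves the claim.

Fix such an $r$. Condition (\ref{near}) is open in $v$, so by
compactness finitely many pairs $(y,t)$ serve all $o$ and all $v$.
Take $N'>r$ larger than $\|y\|$ and than $N+1+2t$ for each of these
pairs. If $\|z\|\geq N'$, then $|z-o|\geq2t$ for each pair, and (b)
follows by taking $v=(z-o)/|z-o|$.
\end{proof}

In this construction the displacements along a lattice line sweep a
segment across the line. For $d\geq3$ a segment is not enough, since a
thin tube can miss it. We use instead displacements that fill a cube.

Let $U=(-1/2,1/2)^d$. For $z\in\R^d$ let $\langle z\rangle$ be the
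point of $[-1/2,1/2)^d$ congruent to $z$ modulo $\Z^d$. Fix real
$d\times d$ matrices $A_1,\ldots,A_d$ whose $d^3$ entries are
algebraically independent over the rationals, and put
\[
f_i(y)=y+\varepsilon\langle A_iy\rangle\qquad(y\in\Z^d).
\]
Every coordinate of $A_iy$ is zero or irrational, so
$\langle A_iy\rangle\in U$. Each $f_i$ has exceptional directions, in
which its displacements are badly distributed, but no direction is
exceptional for all $d$ of them. Combining several almost periodic
sets for this purpose is familiar from constructions of dense forests,
see \cite{ASW}. Our sets miss many tubes, so we also have to use that
the ray starts near a lattice point.

\begin{lemma}\label{return}
Let $w\in U$ and $\delta>0$. One can assign an index
$i(v)\in\{1,\ldots,d\}$ to every unit vector $v$ so that the following
holds. For every $R>0$ there is an $R'>R$ such that, for every
$x\in\Z^d$ and every unit vector $v$, there are $t\in[R,R']$ and
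$y\in\Z^d$ with
\[
|f_{i(v)}(y)-(x+\varepsilon w+tv)|<\delta.
\]
\end{lemma}

\begin{proof}
Write $e(s)=\exp(2\pi\sqrt{-1}\,s)$. Let $\varphi\geq0$ be a smooth
even function on $\R^d$ with integral $1$, supported in
$\{|p|<\delta/2\}$, whose Fourier transform is nonnegative. The
convolution square of a narrow even bump function will do. Let
$\psi\geq0$ be a smooth function on $\R^d/\Z^d$ with integral $1$,
supported in $\{z:|\langle z\rangle-w|<\delta/2\}$. Put
\[
G_i(p)=\sum_{y\in\Z^d}\varphi(p-y)\,\psi(A_iy).
\]
It suffices to find $t\in[R,R']$ with $G_{i(v)}(x+tv)>0$, because any
positive term of the sum gives the required $y$.

Expanding $\psi$ in its Fourier series and applying Poisson summation
in $y$, we get
\begin{equation}\label{series}
G_i(p)=\sum_{m,n\in\Z^d}\widehat\psi(m)\,
\widehat\varphi(n+A_i^Tm)\;e\bigl((n+A_i^Tm)\cdot p\bigr).
\end{equation}
Since $\sum_n\widehat\varphi(n+\theta)$ is bounded uniformly in
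$\theta$, the absolute values of the coefficients in (\ref{series})
have a finite sum. Let $M\geq1$ bound this sum for every $i$. Choose a
nonempty finite set $\Gamma$ of pairs $(m,n)$ with $m\neq0$ such that,
for every $i$, the coefficients with $m\neq0$ and $(m,n)\notin\Gamma$
have total absolute value at most $1/4$. Let
$\Xi_i=\{n+A_i^Tm:(m,n)\in\Gamma\}$.

Any vectors $\xi_1\in\Xi_1,\ldots,\xi_d\in\Xi_d$ are linearly
independent. Indeed, write $\xi_i=n_i+A_i^Tm_i$. Their determinant is
a polynomial with integer coefficients in the entries of the matrices.
It is not the zero polynomial, since $m_i\neq0$ allows $A_i^Tm_i$ to
be any vector as $A_i$ varies. By algebraic independence its value is
nonzero.

So no unit vector is orthogonal to a member of each $\Xi_i$, and by
compactness
\[
\gamma=\min_{|v|=1}\ \max_{1\leq i\leq d}\ \min_{\xi\in\Xi_i}
|\xi\cdot v|>0.
\]
Let $i(v)$ be an index at which the maximum is attained. It does not
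depend on $R$.

Put $T=\max(4M/\gamma,\,8MR)$, and integrate $G_{i(v)}(x+tv)$ over
$0\leq t\leq T$ against the probability density
$\kappa(t)=\frac2T(1-\frac tT)$. The terms of (\ref{series}) with
$m=0$ add up to an even $\Z^d$-periodic function of $p$. As
$x\in\Z^d$, they contribute
\[
\sum_n\widehat\varphi(n)\int_{-T}^T\frac1T\Bigl(1-\frac{|t|}T\Bigr)
e(t\,n\cdot v)\,dt
=\sum_n\widehat\varphi(n)
\Bigl(\frac{\sin(\pi T\,n\cdot v)}{\pi T\,n\cdot v}\Bigr)^2
\geq\widehat\varphi(0)=1,
\]
where the quotient is read as $1$ when $n\cdot v=0$. Integration by
parts gives $|\int_0^T\kappa(t)e(at)\,dt|\leq1/(|a|T)$ for $a\neq0$.
So the terms indexed by $\Gamma$ contribute at most
$M/(\gamma T)\leq1/4$ in absolute value, and the remaining terms
contribute at most $1/4$. The integral is therefore at least $1/2$.
The part of it with $t\leq R$ is at most $2MR/T\leq1/4$. Hence the
integrand is positive somewhere on $[R,T]$, and we can take $R'=T$.
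\end{proof}

\begin{lemma}\label{space}
For every $d\geq2$, the set $V=\varepsilon U$ admits
$(2d^2,2d)$-screens.
\end{lemma}

\begin{proof}
We may assume that $O$ is nonempty. Write its points as
$o=x+\varepsilon w$ with $x\in\Z^d$, $\|x\|\leq N$ and $w\in U$, and
apply Lemma~\ref{return} to each $w$. Define integers
$N=r_0<r_1<\cdots<r_d=N'$ as follows. Given $r_{i-1}$, put
$R_i=\sqrt d\,(r_{i-1}+N+1)$. Let $R_i'$ be the largest of the values
$R'$ that Lemma~\ref{return} gives for $R=R_i$ as $o$ runs over $O$,
and take $r_i\geq N+1+2R_i'$. Let $f=f_i$ on $S(r_{i-1},r_i)$.

These $d$ shells consist of $2d^2$ boxes. If $X$ is one of the boxes
of the $i$-th shell, then $y\mapsto(y,\,A_iy-\langle A_iy\rangle)$ is
a bijection from $X$ to the lattice points of the bounded convex set
\[
K=\{(y,k)\in\R^d\times\R^d:\ y\in\conv X,\ A_iy-k\in U\}.
\]
Under this bijection $f_i$ becomes the linear map
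$F(y,k)=y+\varepsilon(A_iy-k)$. This proves (a).

For (b), let $o=x+\varepsilon w\in O$ and $\|z\|\geq N'$. Put
$v=(z-o)/|z-o|$, and let $i=i(v)$ be the index assigned to $v$ for
this $w$. Lemma~\ref{return} gives $t\in[R_i,R_i']$ and $y\in\Z^d$
with $|f_i(y)-(o+tv)|<\delta$. Then
$\|y-x-tv\|<\varepsilon+\delta\leq1$, so
\[
r_{i-1}\leq t/\sqrt d-N-1<\|y\|<t+N+1\leq r_i.
\]
Thus $f(y)=f_i(y)$. Finally $|z-o|\geq r_d-N-1\geq2t$, so $o+tv$ lies
on the segment joining $o$ to $(o+z)/2$.
\end{proof}

It remains to place infinitely many screens one around another.

\begin{lemma}\label{glue}
If $V$ admits $(m,D)$-screens and $D\geq d$, then there is a set
$P=\{P_x:x\in\Z^d\}$ in general position, with $P_x\in x+V$ for all
$x$, in which every hole has at most $d+2mh_D$ points.
\end{lemma}

\begin{proof}
We construct integers $0=N_0<N_1<\cdots$ and sets
$E_s=\{P_x:\|x\|\leq N_s\}$ in general position, starting with
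$P_0=0$.

Suppose that $E_s$ is given, and let $\Delta$ be a simplex spanned by
$d+1$ of its points. If $P_x$ is a vertex of $\Delta$, then the open
set $x+V$ contains $P_x$, so it also contains an interior point
$o_\Delta$ of $\Delta$. Let $O$ consist of one such point for each
$\Delta$. Choose $0<\delta\leq1/2$ so that each $\Delta$ contains the
ball of radius $4\delta$ about $o_\Delta$.

Take a screen for $N_s$, $\delta$ and $O$, with map $f$, and let
$N_{s+1}=N'$. Apply Lemma~\ref{patch} to its patches one after
another, each time with $E$ the set of all points placed so far. With
$\eta$ small enough, this gives points $P_y\in y+V$ for
$y\in S(N_s,N_{s+1})$ such that $|P_y-f(y)|<\delta$ and $E_{s+1}$ is
in general position. Moreover, $E_{s+1}\setminus E_s$ is the union of
at most $m$ sets, none of which has a hole with more than $h_D$
points. Let $P$ be the union of the sets $E_s$. It is in general
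position.

Let $\Delta$ be a simplex spanned by points of $E_s$, and let
$z\in P\setminus E_{s+1}$. Then $\|z\|\geq N_{s+1}$. By (b), some
point $p\in E_{s+1}\setminus E_s$ is at distance less than $2\delta$
from a point $(1-\lambda)o_\Delta+\lambda z$ with
$0\leq\lambda\leq1/2$. The set $(1-\lambda)\Delta+\lambda z$ contains
the ball of radius $2\delta$ about that point, so
$p\in\conv(\Delta\cup\{z\})$. The point $p$ differs from $z$ and from
the vertices of $\Delta$. By (\ref{hole}), no hole of $P$ contains
both $z$ and all vertices of $\Delta$.

Now let $H$ be a hole of $P$ with more than $d$ points, and let
$s\geq1$ be the least index with $|H\cap E_s|\geq d+1$. We have just
seen that $H\subset E_{s+1}$. At most $d$ points of $H$ lie in
$E_{s-1}$. The others lie in $E_{s+1}\setminus E_{s-1}$, which is the
union of at most $2m$ sets whose holes have at most $h_D$ points, and
$H$ meets each of these sets in a hole of that set. So
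$|H|\leq d+2mh_D$.
\end{proof}

Lemmas \ref{space} and \ref{glue} give Theorem~\ref{main} with
$\ell(d)=d+4d^2h_{2d}$. Lemmas \ref{plane} and \ref{glue} give
$\ell(2)=2+2\cdot8\cdot6=98$.

\section{Proof of Theorem \ref{decay}}

The points $P_{(i,0,\ldots,0)}$ with $i\geq1$ are exactly the points
of $P$ in the convex set $(1/2,\infty)\times(-1/2,1/2)^{d-1}$, so it
is enough to find large holes of this subset. Their first coordinates
$s_i$ increase strictly to infinity, and their second coordinates
converge to some number $c$. By general position, at most $d$ of the
second coordinates equal $c$. Write them as $c+u_i$, or as $c-u_i$,
with the sign chosen so that $u_i>0$ for infinitely many $i$. Then
$u_i\to0$. By lifting, it is enough to find large holes among the
planar points $p_i=(s_i,u_i)$.

Call $i$ a {\em record} if $u_i>0$ and $u_i>u_j$ for all $j>i$. There
are infinitely many records, because the last index at which a tail of
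the sequence attains its maximum is one.

Let $i$ be a record and let $\sigma<0$. We claim that there is a
record $j>i$ such that the slope of $p_ip_j$ lies in $(\sigma,0)$, and
all $p_k$ with $i<k<j$ lie strictly below the segment $p_ip_j$. The
slopes from $p_i$ to later points are negative and tend to zero, so
there is a record $j_0>i$ for which the slope of $p_ip_{j_0}$ exceeds
$\sigma$. Let $j$ be the least index in $(i,j_0]$ that maximizes the
slope of $p_ip_j$. We only have to check that $j$ is a record. The
points $p_k$ with $j<k\leq j_0$ lie on or below the descending line
$p_ip_j$, so $u_k<u_j$. In particular $u_j\geq u_{j_0}>0$, and
$u_k<u_{j_0}\leq u_j$ for $k>j_0$. This proves the claim.

Apply the claim repeatedly, each time with $\sigma$ equal to the slope
of the previous segment. We obtain records $i_1<i_2<\cdots$ such that
the chain $p_{i_1}p_{i_2}\cdots$ has strictly increasing slopes. For
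any $k$, its first $k$ vertices are in convex position, and their
convex hull lies on or above the chain. Every other point $p_i$ with
$i_1<i<i_k$ is strictly below the chain, and the remaining points have
first coordinate outside $[s_{i_1},s_{i_k}]$. So these $k$ vertices
form a hole. \qed

\end{document}
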